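\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Steady states and pulsating fronts along a nonlinear environmental gradient: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Alfaro and Peltier constructed steady states and pulsating fronts for a nonlocal parabolic equation describing a population whose optimal trait is a small function $\ep\theta(x)$ of space. We give a short, self-contained proof of these results. We keep the speed of the front fixed and look only for a right inverse of the linearized operator. With a suitable weight, one energy estimate provides this inverse on all Hermite--Fourier modes but one, and the remaining mode reduces to an initial value problem. A contraction then gives the front. No regularization, fundamental system of solutions, Fredholm theory or compactness argument is used. The proof covers the critical speed, requires only $\theta\in C^3$, and yields an error of order $\ep$.
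\end{abstract}

\section{Introduction}\label{s:intro}

We study the nonlocal reaction-diffusion equation
\begin{equation}\label{eq}
\partial_t u=\partial_{xx}u+\partial_{yy}u+u\left(1-A^2\big(y-\ep\theta(x)\big)^2-\int_\R u(t,x,y')\,dy'\right),\qquad (x,y)\in\R^2,
\end{equation}
where $A>0$, $\theta$ is bounded and continuous, and $|\ep|$ is small. The unknown is the density of individuals with position $x$ and phenotypic trait $y$. The two diffusion terms stand for movement and mutation. Selection favors the trait $\ep\theta(x)$ at position $x$, and all individuals at the same position compete with each other. This last feature rules out the comparison principle.

\medskip

When $\ep=0$ the variables separate, and there are fronts given by a Fisher-KPP wave multiplied by a Gaussian in $y$, see \cite{BJS}. For an optimal trait that is linear in $x$, traveling fronts were obtained in \cite{ACR}. In a periodic environment one looks instead for {\it pulsating fronts} \cite{SKT,Xin}. Their theory for monostable equations with a comparison principle is developed in \cite{BH,Wei}, and non-cooperative systems with finitely many types are treated in \cite{AG,GN}.

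The closest work is that of Alfaro and Peltier \cite{AP}, who constructed steady states of \eqref{eq} and, for periodic $\theta$, pulsating fronts. Their theorem on fronts, for which we know of no other proof, is the main subject of this paper. They apply the implicit function theorem to an elliptic regularization of the profile equation, with the speed as an additional unknown. To invert the linearization, they build fundamental systems for a three-parameter family of differential equations, bound the Wronskians uniformly with the help of Fredholm theory, and remove the kernels by orthogonality conditions. The regularization is then eliminated by compactness.

\medskip

All these steps can be avoided. Monostable fronts exist for a continuum of speeds, so there is no need to adjust the speed, and a {\it right} inverse of the linearization is enough. The main point is the choice of the space in which to find it. We use a weight that grows almost as fast as the Fisher-KPP wave decays at $+\infty$, and very slowly at $-\infty$. The linearization is then accretive up to an arbitrarily small error. On each nonzero mode, this error is absorbed either by the spectral gap in $y$ or by the oscillation in time. The estimate is Step~1 of Lemma~\ref{lem:ode}.

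\medskip

Several ingredients are borrowed. The form of the ansatz, the Hermite and Fourier expansions, the triangular treatment of the nonlocal term and the formulas for the stationary linear problem come from \cite{AP}. Exponential weights for fronts go back to Sattinger \cite{Sat}, and our weighted energy identity is of Agmon type \cite{Agm}. Obtaining coercivity from the real and imaginary parts together is a one-frequency version of an idea of Kaplan \cite{Kap}, see also \cite{AE}. It is standard to regard a pulsating front as a time-periodic solution in the moving frame, see for instance \cite{GN}. No result of \cite{AP} is used in the proofs.

\section{Main results}\label{s:results}

Throughout, we assume
\[
r:=1-A>0,
\]
which is the condition $\lambda_0<0$ of \cite{AP}. We write
\[
H:=-\partial_{yy}+A^2y^2-A,\qquad Mu:=\int_\R u\,dy,\qquad g_\ep(x,y):=2A^2\ep\,\theta(x)y-A^2\ep^2\theta(x)^2,
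\]
so that \eqref{eq} reads
\begin{equation}\label{eq2}
u_t-u_{xx}+Hu=(r+g_\ep-Mu)\,u.
\end{equation}
The Hermite functions $(\Gamma_j)_{j\in\N}$ form an orthonormal basis of $L^2(\R)$, with $H\Gamma_j=2Aj\,\Gamma_j$ and $\Gamma_0$ a positive multiple of $e^{-Ay^2/2}$. We set
\[
m_j:=M\Gamma_j,\qquad \sigma:=r/m_0,\qquad n^0:=\sigma\Gamma_0.
\]
Since $Hn^0=0$ and $Mn^0=r$, the function $n^0$ is a steady state for $\ep=0$.

To state the result on steady states in the spaces of \cite{AP}, fix $\beta>\frac{13}4$. For $m\in\N$, let $Y_m$ be the space of $h\in C^{m+2}(\R^2)$ for which
\[
\|h\|_{Y_m}:=\sum_{|\alpha|\le m+2}\big\|(1+y^2)^2D^\alpha h\big\|_\infty+\sum_{\ell=0}^{m+2}\,\sup_{j\in\N}\,(1+j)^{\beta+\frac{m+2-\ell}2}\big\|h_j^{(\ell)}\big\|_\infty
\]
is finite, where $h_j(x):=\int_\R h(x,y)\Gamma_j(y)\,dy$. The space called $Y$ in \cite{AP} is $Y_0$.

\begin{thm}[Steady states]\label{thm:steady}
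Let $m\in\N$ and $\theta\in C_b^m(\R)$. There are $\ep_0,\delta_0>0$ such that, for $|\ep|<\ep_0$, equation \eqref{eq} has exactly one steady state $n^\ep\in Y_m$ with $\|n^\ep-n^0\|_{Y_m}\le\delta_0$. It satisfies
\begin{equation}\label{expansion}
n^\ep=n^0+\ep n^1+O(\ep^2)\ \text{ in }Y_m,\qquad n^1(x,y):=A\,(\rho_A*\theta)(x)\,y\,n^0(y),
\end{equation}
where $\rho_A(x):=\frac12\sqrt{2A}\,e^{-\sqrt{2A}|x|}$. For every $\gamma>0$ there is $C_\gamma$, independent of $\ep$, such that
\begin{equation}\label{tails}
0<n^\ep(x,y)\le C_\gamma e^{-\gamma|y|}\quad\text{on }\R^2.
\end{equation}
If $\theta$ is $L$-periodic, then $n^\ep$ is $L$-periodic in $x$.
\end{thm}

This contains \cite[Theorems 3 and 4]{AP}, where uniqueness is also to be understood near $n^0$. The steady states of \cite{AP} tend to $n^0$ in $Y_0$, so they coincide with ours for small $|\ep|$.

\medskip

We turn to fronts. Recall from \cite{KPP,AW} that, for each $c\ge2\sqrt r$, the problem
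\begin{equation}\label{kpp}
U''+cU'+rU(1-U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0,
\end{equation}
has a decreasing solution, unique up to translation. Let $\lambda\in(0,\frac c2]$ be the smaller root of $\lambda^2-c\lambda+r=0$, and let $\nu$ be the positive root of $\nu^2+c\nu-r=0$. Then
\begin{equation}\label{kpp-tails}
1-U+|U'|\le Ce^{\nu z}\ \text{ for }z\le0,\qquad U+|U'|\le C(1+z)e^{-\lambda z}\ \text{ for }z\ge0.
\end{equation}

\begin{thm}[Pulsating fronts]\label{thm:front}
Let $\theta\in C^3(\R)$ be $L$-periodic, and let $n^\ep$ be given by Theorem~\ref{thm:steady}. Fix $c\ge2\sqrt r$ and a decreasing solution $U$ of \eqref{kpp}. There are $b,C,\overline\ep_0>0$ such that, for $|\ep|<\overline\ep_0$, there is a profile $u^\ep=u^\ep(z,x,y)\in C^2_b(\R^3)$, $L$-periodic in $x$, for which
\[
(t,x,y)\mapsto u^\ep(x-ct,x,y)\quad\text{solves \eqref{eq} on }\R^3,
\]
and
\begin{equation}\label{estimate}
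\sup_{(z,x,y)\in\R^3}(1+y^2)\,e^{b|z|}\,\big|u^\ep(z,x,y)-U(z)n^\ep(x,y)\big|\le C|\ep|.
\end{equation}
In particular, $u^\ep(-\infty,x,y)=n^\ep(x,y)$ and $u^\ep(+\infty,x,y)=0$, uniformly in $(x,y)\in\R^2$.
\end{thm}

Theorem~\ref{thm:front} implies \cite[Theorem 6]{AP} in full. That theorem assumes $\theta\in C^{k,\delta}$ with $0\le\delta<1$ and $k+\delta>\frac72$, which forces $\theta\in C^3$. It provides a speed $c_\ep\to c$ and a profile for which the left-hand side of \eqref{estimate} tends to zero. Here $c_\ep=c$, and the convergence has a rate. As in \cite{AP}, nothing is asserted about the sign of $u^\ep$.

\medskip

Section~\ref{s:prelim} collects a fixed point lemma and the rules for computing with Hermite series. Theorem~\ref{thm:steady} is proved in Section~\ref{s:steady} and Theorem~\ref{thm:front} in Section~\ref{s:front}. Section~\ref{s:insights} records a consequence for the total population density.

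\section{Preliminaries}\label{s:prelim}

\subsection{A fixed point lemma}

\begin{lem}[Contraction]\label{lem:fixed}
Let $X,Z$ be Banach spaces, $R:Z\to X$ a bounded linear map and $Q:X\times X\to Z$ a bounded bilinear map. Let $f_\ep\in Z$ and the linear maps $K_\ep:X\to Z$ satisfy $\|f_\ep\|+\|K_\ep\|=O(|\ep|)$. There is $\delta>0$ such that, for small $|\ep|$, the equation
\[
v=R\big(f_\ep+K_\ep v+Q(v,v)\big)
\]
has exactly one solution with $\|v\|_X\le\delta$. This solution is $O(|\ep|)$ in $X$.
\end{lem}

\begin{proof}
Choose $\delta$ with $8\|R\|\|Q\|\delta\le1$. For small $|\ep|$ we have $\|R\|\|K_\ep\|\le\frac14$ and $\|Rf_\ep\|\le\frac\delta2$. The right-hand side is then $\frac12$-Lipschitz on the closed ball of radius $\delta$ and maps this ball into itself. Its fixed point has norm at most $2\|Rf_\ep\|$.
\end{proof}

\subsection{Hermite series}

The classical recurrence relations are
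\begin{equation}\label{ladder}
\sqrt{2A}\,y\,\Gamma_j=\sqrt j\,\Gamma_{j-1}+\sqrt{j+1}\,\Gamma_{j+1},\qquad \sqrt{2/A}\;\Gamma_j'=\sqrt j\,\Gamma_{j-1}-\sqrt{j+1}\,\Gamma_{j+1}.
\end{equation}
Iterating them gives $\|y^p\Gamma_j^{(\ell)}\|_2\le C_{p,\ell}(1+j)^{(p+\ell)/2}$ for $p,\ell\in\N$. Since $\|\psi\|_\infty\le\|\psi\|_{H^1}$ and $\|\psi\|_1\le C\|(1+|y|)\psi\|_2$, it follows that
\begin{equation}\label{hermite}
\|y^p\Gamma_j^{(\ell)}\|_\infty+\|y^p\Gamma_j^{(\ell)}\|_1\le C_{p,\ell}(1+j)^{(p+\ell+1)/2}.
\end{equation}

Let $B$ be a real Banach space continuously embedded in $C_b(\R^d)$. In practice its elements are functions of $x$ or of $(z,x)$. For $s\ge\frac12$, define
\[
X^s(B):=\Big\{v=\sum_{j\in\N}v_j\Gamma_j(y):\ v_j\in B,\quad \|v\|_{X^s(B)}:=\sum_{j\in\N}(1+j)^s\|v_j\|_B<\infty\Big\}.
\]
The series converges uniformly and in $L^2(dy)$. Hence $v_j=\int_\R v\,\Gamma_j\,dy$, and $X^s(B)$ is a Banach space. The following rules are immediate from \eqref{ladder} and \eqref{hermite}.
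\begin{itemize}
\item[(H1)] Multiplication by $y$ is bounded from $X^{s+1/2}(B)$ to $X^s(B)$, and $Mv=\sum_jm_jv_j$ is bounded from $X^s(B)$ to $B$.
\item[(H2)] If the pointwise product is bounded from $B_1\times B_2$ to $B_3$, then it is bounded from $B_1\times X^s(B_2)$ to $X^s(B_3)$.
\item[(H3)] If $s\ge\frac{p+\ell+1}2$, any $v\in X^s(C_b^\ell(\R^d))$ is of class $C^\ell$, its series may be differentiated termwise $\ell$ times, and $\|(1+|y|)^pD^\alpha v\|_\infty\le C\|v\|_{X^s(C^\ell_b)}$ for $|\alpha|\le\ell$.
\end{itemize}

\section{Construction of steady states}\label{s:steady}

The function $n=n^0+h$ is a steady state of \eqref{eq2} if and only if
\begin{equation}\label{eq-h}
-h_{xx}+Hh+n^0Mh=N_\ep(h):=g_\ep n^0+g_\ep h-hMh.
\end{equation}

\subsection{Function spaces}

Given $L>0$, put $\xi_k:=2\pi k/L$, and let $\cW$ be the space of real functions $f(x)=\sum_{k\in\Z}f_ke^{i\xi_kx}$ with
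\[
\|f\|_\cW:=\sum_{k\in\Z}(1+|k|)^2|f_k|<\infty.
\]
It is a Banach algebra, because $1+|k+l|\le(1+|k|)(1+|l|)$. By the Cauchy--Schwarz inequality and Parseval's identity, it contains all $L$-periodic functions of class $C^3$.

In this section $B$ is either $C_b^m(\R)$ or $\cW$. In both cases, $B$ is an algebra containing the constants, and $\|G*f\|_B\le\|G\|_1\|f\|_B$ for real $G\in L^1(\R)$. We denote by $B^{(2)}$ the space of $f\in B$ with $f',f''\in B$, with its natural norm.

\subsection{Solving the stationary equation}

\begin{prop}[Existence and local uniqueness]\label{prop:steady}
Let $\theta\in B$ and $s\ge\frac32$. For small $|\ep|$, equation \eqref{eq-h} has a solution
\[
h^\ep=\ep n^1+O(\ep^2)\quad\text{in }X^s(B^{(2)}).
\]
Moreover, there is $\delta>0$ such that, for small $|\ep|$, it has at most one solution $h\in C_b^2(\R^2)$ with $\|h\|_{X^{3/2}(C_b)}\le\delta$. In particular, for small $|\ep|$, $h^\ep$ does not depend on the choice of $B$ and $s$.
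\end{prop}

\begin{proof}
In the Hermite basis, the linear equation $-h_{xx}+Hh+n^0Mh=f$ is the triangular system
\begin{equation}\label{system}
-h_j''+2Aj\,h_j=f_j\quad(j\ge1),\qquad -h_0''+rh_0=f_0-\sigma\sum_{j\ge1}m_jh_j.
\end{equation}
For $\alpha>0$ and $\psi\in B$, the only bounded solution of $-w''+\alpha w=\psi$ is $w=G_\alpha*\psi$, where $G_\alpha(x):=\frac1{2\sqrt\alpha}e^{-\sqrt\alpha|x|}$. It satisfies
\[
\|w\|_B\le\alpha^{-1}\|\psi\|_B,\qquad\|w'\|_B\le\alpha^{-1/2}\|\psi\|_B,\qquad\|w''\|_B\le2\|\psi\|_B.
\]
Solving \eqref{system} first for $j\ge1$ and then for $j=0$, we obtain a linear map $S:f\mapsto h$. It is bounded from $X^{s'}(B)$ to $X^{s'+1}(B)\cap X^{s'}(B^{(2)})$ for every $s'\ge\frac12$.

By (H1) and (H2), Lemma~\ref{lem:fixed} applies to the equation $h=SN_\ep(h)$ with $X=X^{s+1}(B)$ and $Z=X^s(B)$. It gives a solution $h^\ep=O(|\ep|)$ in $X$. By (H3), $h^\ep$ belongs to $C^2_b(\R^2)$ and solves \eqref{eq-h}. Furthermore $N_\ep(h^\ep)=2A^2\ep\,\theta yn^0+O(\ep^2)$ in $Z$. Since $yn^0$ is a multiple of $\Gamma_1$ and $m_1=0$, we have
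\[
S(2A^2\theta yn^0)=2A^2(G_{2A}*\theta)\,yn^0=n^1,
\]
and the expansion follows.

Conversely, let $h\in C_b^2(\R^2)\cap X^{3/2}(C_b)$ solve \eqref{eq-h}. Multiplying by $\Gamma_j$ and integrating in $y$ gives \eqref{system} with $f=N_\ep(h)$, so $h=SN_\ep(h)$. Uniqueness now follows from Lemma~\ref{lem:fixed} with $X=X^{3/2}(C_b)$ and $Z=X^{1/2}(C_b)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:steady}}

Take $B=C_b^m(\R)$ and $s=\beta+1+\frac m2$. By (H3) and the definition of $Y_m$, we have continuous embeddings
\[
X^s(C_b^{m+2})\subset Y_m\subset C_b^2(\R^2)\cap X^{3/2}(C_b).
\]
Proposition~\ref{prop:steady} therefore gives the existence of $n^\ep=n^0+h^\ep$, its local uniqueness and \eqref{expansion}. If $\theta$ is $L$-periodic, uniqueness shows that $n^\ep(x+L,y)=n^\ep(x,y)$.

It remains to prove \eqref{tails}. We have
\[
-\Delta n^\ep+Vn^\ep=0,\qquad V:=A^2(y-\ep\theta)^2-1+Mn^\ep.
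\]
For each $\gamma\ge1$ there is $y_\gamma>0$, independent of $|\ep|<\ep_0$, such that $V\ge\gamma^2$ on $\Omega_\gamma:=\{|y|>y_\gamma\}$. A bounded supersolution $w$ of $-\Delta+V$ in $\Omega_\gamma$ which is nonnegative on $\partial\Omega_\gamma$ is nonnegative in $\Omega_\gamma$. Indeed, for every $\tau>0$, the function $w+\tau(4+x^2+y^2)$ is a supersolution tending to $+\infty$ at infinity, and it cannot have a negative minimum.

After reducing $\ep_0$, \eqref{expansion} gives $n^\ep>0$ for $|y|\le y_1$. Taking $w=n^\ep$ and $\gamma=1$ yields $n^\ep\ge0$ on $\R^2$, and then $n^\ep>0$ by the strong maximum principle. Taking $w=\|n^\ep\|_\infty e^{-\gamma(|y|-y_\gamma)}-n^\ep$ yields the upper bound for $\gamma\ge1$, and hence for all $\gamma>0$. \qed

\section{Construction of pulsating fronts}\label{s:front}

We now assume the hypotheses of Theorem~\ref{thm:front}, and write $n=n^\ep=n^0+h$. Since $\theta\in\cW$, Proposition~\ref{prop:steady} shows that $n\in C_b^2(\R^2)$ and
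\begin{equation}\label{h-small}
\|h\|_{X^3(\cW)}+\|h_x\|_{X^3(\cW)}=O(|\ep|).
\end{equation}
The function $u(x-ct,x,y)$ solves \eqref{eq2} as soon as
\[
-(\partial_z+\partial_x)^2u-cu_z+Hu=(r+g_\ep-Mu)\,u.
\]
We look for $u=U(z)n(x,y)+v(z,x,y)$. By \eqref{kpp} and the equation for $n$, the left-hand side applied to $Un$ equals $rU(1-U)n-2U'h_x+U(g_\ep-Mh)n$. On the right-hand side, $r-Mu=r(1-U)-UMh-Mv$. We are thus led to
\begin{equation}\label{eq-v}
\cL v=f_\ep+K_\ep v-vMv,
\end{equation}
where
\begin{align*}
\cL v&:=-(\partial_z+\partial_x)^2v-cv_z-r(1-U)v+Hv+Un^0Mv,\\
f_\ep&:=2U'h_x+U(1-U)\,nMh,\\
K_\ep v&:=(g_\ep-UMh)\,v-UhMv.
\end{align*}
Our task is to find a bounded right inverse of $\cL$.

\subsection{Function spaces}

Define the constants
\[
\mu_0:=\min\Big(2A,\frac{2\pi c}L,\frac r2\Big),\qquad\kappa:=1+\frac{4c^2}{\mu_0},\qquad\eta:=\frac{\mu_0}{4\kappa}.
\]
Choose $a\in(0,\lambda)$ close to $\lambda$, then $b\in(0,\min(a,\nu))$ close to $0$ and $z_0$ close to $-\infty$, so that
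\[
a^2-ca+r\le\eta,\qquad b^2+cb+r\big(1-U(z_0)\big)\le\eta.
\]
Our weight is $e^\phi$, where
\[
\phi(z):=\begin{cases}b(z_0-z)&\text{if }z\le z_0,\\ a(z-z_0)&\text{if }z\ge z_0.\end{cases}
\]
Since $U$ is decreasing and $b<a<\frac c2$, we have, for $z\ne z_0$,
\begin{equation}\label{weight}
c\phi'-\phi'^2-r(1-U)\ge-\eta,\qquad|2\phi'-c|\le2c.
\end{equation}

Let $E$ be the Banach space of continuous functions $f:\R\to\C$ with
\[
\|f\|_E:=\|e^\phi f\|_2+\|e^\phi f\|_\infty<\infty.
\]
We have $\|f\|_\infty\le\|f\|_E$, and $\|\psi f\|_E\le\|\psi\|_\infty\|f\|_E$ for bounded continuous $\psi$. By \eqref{kpp-tails}, both $U'$ and $U(1-U)$ belong to $E$.

Let $\cE$ be the Banach space of real functions $f(z,x)=\sum_{k\in\Z}f_k(z)e^{i\xi_kx}$ with
\[
\|f\|_\cE:=\sum_{k\in\Z}(1+|k|)^2\|f_k\|_E<\infty.
\]
As for $\cW$, the pointwise product is bounded from $\cE\times\cE$ and from $\cW\times\cE$ to $\cE$. Multiplication by $U$ is bounded on $\cE$. Finally, $U'$ and $U(1-U)$ belong to $\cE$, as functions independent of $x$.

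\subsection{A right inverse on each mode}

For $j\in\N$ and $k\in\Z$, set
\[
T:=-\partial_{zz}-c\partial_z-r(1-U),\qquad T_{j,k}:=T+2Aj+ic\xi_k+\mathbf 1_{j=0}\,rU.
\]

\begin{lem}[Uniform right inverses]\label{lem:ode}
Each $T_{j,k}$ has a linear right inverse $R_{j,k}:E\to E\cap C_b^2(\R,\C)$, and
\[
\|R_{j,k}f\|_E\le\frac C{\sqrt{1+j}}\|f\|_E,\qquad\|R_{j,k}f\|_{C^2_b}\le C(1+j)(1+|k|)\|f\|_E,
\]
with $C$ independent of $j$, $k$ and $f$.
\end{lem}

\begin{proof}
{\it Step 1: the nonzero modes.} Let $q\in C_b(\R)$ be nonnegative, and let $\mu\in\C$ satisfy $\Re\mu\ge0$ and $|\mu|\ge\mu_0$. We claim that the equation
\begin{equation}\label{claim}
(T+q+\mu)v=f\in E\quad\text{has a solution $v\in C^2$, linear in $f$, with}\quad\|v\|_E\le\frac C{\sqrt{|\mu|}}\|f\|_E,
\end{equation}
where $C$ is independent of $q$ and $\mu$.

Writing $v=e^{-\phi}w$ and testing the equation against $e^\phi\overline\chi$, we are led to find $w\in H^1(\R,\C)$ such that $\mathfrak a(w,\chi)=\int e^\phi f\,\overline\chi$ for all $\chi\in H^1(\R,\C)$, where
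\[
\mathfrak a(w,\chi):=\int_\R(w'-\phi'w)\big(\overline\chi'+(\phi'-c)\overline\chi\big)+\big(q+\mu-r(1-U)\big)w\overline\chi.
\]
This sesquilinear form is bounded on $H^1$. Since $\Re\int w'\overline w=0$,
\begin{align*}
\Re\mathfrak a(w,w)&=\|w'\|_2^2+\int_\R\big(c\phi'-\phi'^2-r(1-U)+q+\Re\mu\big)|w|^2,\\
\Im\mathfrak a(w,w)&=(\Im\mu)\|w\|_2^2+\int_\R(2\phi'-c)\Im(w'\overline w).
\end{align*}
Using \eqref{weight} and $2c\|w'\|_2\|w\|_2\le\frac{\mu_0}4\|w\|_2^2+(\kappa-1)\|w'\|_2^2$, we deduce
\begin{align*}
|\mathfrak a(w,w)|&\ge\|w'\|_2^2+(\Re\mu-\eta)\|w\|_2^2,\\
|\mathfrak a(w,w)|&\ge-(\kappa-1)\|w'\|_2^2+\Big(|\Im\mu|-\frac{\mu_0}4\Big)\|w\|_2^2.
\end{align*}
Multiply the first inequality by $\kappa$ and add the second. As $\kappa\eta=\frac{\mu_0}4$ and $\kappa\Re\mu+|\Im\mu|\ge|\mu|\ge\mu_0$, we get
\begin{equation}\label{coercive}
(\kappa+1)\,|\mathfrak a(w,w)|\ge\|w'\|_2^2+\frac{|\mu|}2\|w\|_2^2.
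\end{equation}
The Lax--Milgram lemma \cite{LM} states that, if a bounded sesquilinear form on a Hilbert space satisfies $|\mathfrak a(w,w)|\ge\gamma\|w\|^2$ for some $\gamma>0$, then every bounded antilinear functional equals $\mathfrak a(w,\cdot)$ for a unique $w$. It provides our solution $w$.

Now $|\mathfrak a(w,w)|\le\|f\|_E\|w\|_2$, so \eqref{coercive} gives $\|w\|_2\le C|\mu|^{-1}\|f\|_E$ and then $\|w'\|_2\le C|\mu|^{-1/2}\|f\|_E$. Hence $\|v\|_E\le2\|w\|_{H^1}\le C|\mu|^{-1/2}\|f\|_E$. The function $v$ is a weak solution of a linear differential equation with continuous data, so it is of class $C^2$. This proves \eqref{claim}.

For $(j,k)\ne(0,0)$, we apply \eqref{claim} with $\mu=2Aj+ic\xi_k$ and $q=\mathbf 1_{j=0}\,rU$. This defines $R_{j,k}$ and gives the first estimate.

\smallskip

{\it Step 2: the zero mode.} Let $\psi:=(\mu_0-rU)^+$. Since $\mu_0<r$, this bounded function vanishes on some half-line $(-\infty,z_1]$. By \eqref{claim} with $\mu=\mu_0$ and $q=(rU-\mu_0)^+$, there is $v_1$ with
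\[
(T_{0,0}+\psi)v_1=f,\qquad\|v_1\|_E\le C\|f\|_E.
\]
Let $v_2$ solve the initial value problem $T_{0,0}v_2=\psi v_1$, $v_2(z_1)=v_2'(z_1)=0$. Then $v_2=0$ on $(-\infty,z_1]$, and $T_{0,0}(v_1+v_2)=f$.

To estimate $v_2$, note that $T_{0,0}=-(\partial_{zz}+c\partial_z+r)+2rU$. The constant coefficient part has characteristic roots $-\lambda$ and $\lambda-c\le-\lambda$, and $U$ is integrable on $(z_1,+\infty)$. Fix $a'\in(a,\lambda)$. By Gronwall's lemma, the propagator from $\zeta$ to $z$ of the associated first order system is bounded by $Ce^{-a'(z-\zeta)}$ for $z\ge\zeta\ge z_1$. Duhamel's formula and $\phi'\le a$ give, for $z\ge z_1$,
\[
e^{\phi(z)}|v_2(z)|\le C\int_{z_1}^ze^{-(a'-a)(z-\zeta)}\,e^{\phi(\zeta)}|v_1(\zeta)|\,d\zeta.
\]
Young's convolution inequality yields $\|v_2\|_E\le C\|v_1\|_E$. We set $R_{0,0}f:=v_1+v_2$.

\smallskip

{\it Step 3: derivatives.} Let $v=R_{j,k}f$ and $F:=v''+cv'$. The equation shows that $\|F\|_\infty\le C(1+j+|k|)\|f\|_E$. Since $v$ is bounded, $v'(z)=\int_{-\infty}^ze^{-c(z-\zeta)}F(\zeta)\,d\zeta$. Hence $\|v'\|_\infty+\|v''\|_\infty\le C\|F\|_\infty$, which gives the second estimate.
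\end{proof}

\subsection{A right inverse of $\cL$}

\begin{prop}[Summing the modes]\label{prop:inverse}
There is a bounded linear map $\cR:X^3(\cE)\to X^{7/2}(\cE)$ such that, for every $f\in X^3(\cE)$, we have $\cR f\in C^2_b(\R^3)$ and $\cL\cR f=f$.
\end{prop}

\begin{proof}
In the Hermite basis, $\cL v=f$ is again a triangular system, namely
\begin{equation}\label{system2}
P_jv_j=f_j\quad(j\ge1),\qquad P_0v_0=f_0-\sigma U\sum_{j\ge1}m_jv_j,
\end{equation}
where $P_j:=-(\partial_z+\partial_x)^2-c\partial_z-r(1-U)+2Aj+\mathbf 1_{j=0}\,rU$. The derivative $\partial_z+\partial_x$ annihilates functions of $x-z$, so
\[
P_j\big(e^{i\xi_k(x-z)}w(z)\big)=e^{i\xi_k(x-z)}\,T_{j,k}w(z).
\]
Accordingly, for $F=\sum_kF_k(z)e^{i\xi_kx}\in\cE$, we define
\[
R_jF:=\Re\sum_{k\in\Z}e^{i\xi_k(x-z)}R_{j,k}\big(e^{i\xi_kz}F_k\big).
\]
Multiplication by $e^{\pm i\xi_kz}$ is an isometry of $E$, and taking the real part does not increase $\|\cdot\|_\cE$. Lemma~\ref{lem:ode} therefore gives
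\[
\|R_jF\|_\cE\le C(1+j)^{-1/2}\|F\|_\cE.
\]
The $C_b^2(\R^2)$ norm of $e^{i\xi_k(x-z)}w(z)$ is at most $C\big((1+|k|)\|w\|_{C^2_b}+(1+|k|)^2\|w\|_\infty\big)$. By the same lemma, the series converges in $C_b^2(\R^2)$, and
\[
\|R_jF\|_{C^2_b(\R^2)}\le C(1+j)\|F\|_\cE.
\]
Since $F$ and the coefficients of $P_j$ are real, $P_jR_jF=F$.

Given $f\in X^3(\cE)$, put $v_j:=R_jf_j$ for $j\ge1$, then $v_0:=R_0\big(f_0-\sigma U\sum_{j\ge1}m_jv_j\big)$, and $\cR f:=\sum_jv_j\Gamma_j$. The two bounds above and (H1) show that $\cR$ is bounded from $X^3(\cE)$ to $X^{7/2}(\cE)\cap X^2(C_b^2(\R^2))$. By (H3), $\cR f\in C_b^2(\R^3)$ and its series may be differentiated termwise twice. Thus \eqref{system2} gives $\cL\cR f=f$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:front}}

Let $X:=X^{7/2}(\cE)$ and $Z:=X^3(\cE)$. We use (H1), (H2) and the product rules in $\cE$. Since $U'$ and $U(1-U)$ belong to $\cE$, \eqref{h-small} gives $\|f_\ep\|_Z=O(|\ep|)$. Since $\theta\in\cW$, \eqref{h-small} also gives $\|K_\ep\|_{X\to Z}=O(|\ep|)$; the factor $y$ in $g_\ep$ costs exactly the half power that $\cR$ gains. Finally, $(v,w)\mapsto vMw$ is bounded from $X\times X$ to $Z$. By Lemma~\ref{lem:fixed}, for small $|\ep|$ there is $v^\ep\in X$ such that
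\begin{equation}\label{fixed}
v^\ep=\cR\big(f_\ep+K_\ep v^\ep-v^\ep Mv^\ep\big),\qquad\|v^\ep\|_X\le C|\ep|.
\end{equation}
By Proposition~\ref{prop:inverse}, $v^\ep$ belongs to $C_b^2(\R^3)$ and solves \eqref{eq-v}. Hence $u^\ep:=Un^\ep+v^\ep$ belongs to $C_b^2(\R^3)$, is $L$-periodic in $x$, and $u^\ep(x-ct,x,y)$ solves \eqref{eq}. By \eqref{hermite},
\[
(1+y^2)\,e^{\phi(z)}\,|v^\ep(z,x,y)|\le C\sum_{j\in\N}(1+j)^{3/2}\|v^\ep_j\|_\cE\le C|\ep|.
\]
As $\phi(z)\ge b|z-z_0|$, this is \eqref{estimate}. The limits as $z\to\pm\infty$ follow, since $n^\ep$ is bounded. \qed

\section{A consequence for the biological model}\label{s:insights}

The first order deformation of the front is computed formally in \cite[Section 6.3]{AP}. For the fronts built above, it follows from \eqref{fixed}. Since $Mn^1=0$, Proposition~\ref{prop:steady} gives $f_\ep=2\ep\,U'n^1_x+O(\ep^2)$ in $Z$, and therefore
\[
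u^\ep=Un^0+\ep\big(Un^1+\cR(2U'n^1_x)\big)+O(\ep^2)
\]
uniformly on $\R^3$. The function $n^1$ has only a $\Gamma_1$ component. As $m_1=0$, the same is true of $\cR(2U'n_x^1)$, so the first order term is odd in $y$. The remainder can be integrated in $y$ by (H1), which yields
\[
\int_\R u^\ep(z,x,y)\,dy=(1-A)\,U(z)+O(\ep^2)\qquad\text{uniformly in }(z,x).
\]
Thus, to first order, the periodic environment redistributes the traits but leaves the total density along the front unchanged.

\end{document}
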